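\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Prod}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the Collin--Krust estimates in manifolds with a Killing vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon\E\to M$ be a Killing Submersion whose fibers have infinite length, and consider two Killing graphs over an unbounded domain of $M$ with the same mean curvature and the same boundary values. Del~Prete bounded the growth of their vertical distance from below in terms of the expansion of the domain. We prove his general Collin--Krust estimates by a single integration by parts against an explicit test function. The argument works in any dimension, needs no hypothesis on the cut locus or on the regularity of the boundary, and gives an inequality at each radius whose constant is sharp for the catenoid.
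\end{abstract}

\maketitle

\section{Introduction}

Uniqueness for the prescribed mean curvature equation over an unbounded domain is usually studied by asking how fast two different solutions must move apart. The basic answer in Euclidean space is due to P.~Collin and R.~Krust \cite{CK}.

\begin{theorem}\label{thm:CK}
Let $u\not\equiv v$ define graphs with the same prescribed mean curvature and the same boundary values over an unbounded domain $\Omega\subsetneq\R^2$. Let $\Lambda(r)$ be the part in $\Omega$ of the circle of radius $r$ about the origin, and $M(r)=\sup_{\Lambda(r)}|u-v|$. Then $\liminf_{r\to\infty}M(r)/\log r>0$. If the arcs $\Lambda(r)$ have bounded length, then $\liminf_{r\to\infty}M(r)/r>0$.
\end{theorem}

Related comparison theorems were obtained by V.~M.~Miklyukov \cite{Mi} and J.-F.~Hwang \cite{Hw88} (see the survey \cite{Hw03}), and by S.~Pigola, M.~Rigoli and A.~G.~Setti \cite{PRS} for graphs over complete manifolds. C.~Leandro and H.~Rosenberg \cite{LR} carried Theorem~\ref{thm:CK} over to Killing Submersions with a unit Killing field, and J.~M.~Manzano and B.~Nelli \cite{MN} found a faster rate for minimal graphs in the Heisenberg group. A.~Del~Prete \cite[Theorems 4.1, 4.6 and 7.3]{DP} then treated Killing fields of arbitrary length $\mu$ and domains of arbitrary expansion. His general estimate reads
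\begin{equation}\label{eq:DP}
\liminf_{r\to\infty}\frac{M(r)}{g(r)}>0,\qquad\text{where}\quad g(r)=\int_{r_0}^r\frac{ds}{L(s)},\quad L(s)=\int_{\Lambda(s)}\mu^2,
\end{equation}
and it also holds with $2\mu^2/W_0$ in place of $\mu^2$, where $W_0$ is the area element of one of the two graphs. The purpose of this note is to give a simpler proof of these estimates. The other results of \cite{DP}, such as the existence theorem, are not discussed here.

The proof in \cite{DP} follows the scheme of \cite{CK,MN}. The maximum principle shows that $M(r)$ is monotone. An integral inequality for the flux across $\Lambda(r)$ is compared with a Riccati equation, which gives growth of order $\sqrt g$. The flux is then bounded from below by studying the gradients along $\partial\Omega$. Finally, the first estimate is restarted from an intermediate radius to improve $\sqrt g$ to $g$.

We need none of these four steps. Writing $w=u-v$, we test the equation once, essentially with the positive part of
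\begin{equation}\label{eq:idea}
\frac{w}{1+w}+\frac{w}{M(R)}-2\,\frac{g}{g(R)}.
\end{equation}
The third term makes this function negative on $\Lambda(R)$. The second absorbs the error caused by the third, at a cost of $M(R)/g(R)$. The first leaves a positive quantity that does not depend on $R$, and \eqref{eq:DP} follows.

The ingredients are known. The pointwise inequality of Lemma~\ref{lem:pointwise} is the one used in \cite{Mi,Hw88,CK}, in the form given in \cite{DMN}. Testing with an increasing function of the solution and applying Young's inequality is the usual Caccioppoli method; see \cite{ACR} for general operators, and \cite{ABRSV} for comparison theorems that involve capacities. Our inequality \eqref{eq:main} is an analogue of the classical bound for the Riesz mass of a superharmonic function by its oscillation times a capacity, for which see \cite{HKM} and, on manifolds, \cite[Section 4]{CMR}. Our contribution is the choice \eqref{eq:idea}, which we have not found in the literature.

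Section~\ref{sec:prelim} sets up the notation and proves the pointwise inequality. Section~\ref{sec:CK} contains the proof of the estimates and an example showing that the constant is sharp. In Section~\ref{sec:gen} we relax the boundary conditions.

\section{Preliminaries and notation}\label{sec:prelim}

Let $\pi\colon\E\to M$ be a Killing Submersion over a connected Riemannian manifold $M$ of dimension $n\geq2$, with fibers of infinite length. The length of the Killing field is a smooth function $\mu>0$ on $M$. The case of 3-manifolds is $n=2$, but the dimension will play no role.

Once a smooth section over a domain $\Omega\subset M$ has been chosen, every $u\in\mathcal C^2(\Omega)$ defines a Killing graph, whose mean curvature $H_u$ is given by
\begin{equation}\label{eq:H}
n\mu H_u=\Div\left(\frac{\mu^2\,Gu}{W_u}\right),\qquad Gu=\nabla u-Z,\qquad W_u=\sqrt{1+\mu^2\Norm{Gu}^2}.
\end{equation}
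Here $Z$ is a smooth vector field on $\Omega$ determined by the section, and all operators are those of $M$ (see \cite{DL,LM,DMN}). This equation is all that we use about $\E$.

Given $u,v\in\mathcal C^2(\Omega)$, we put
\[
w=u-v,\qquad X=\frac{\mu^2\,Gu}{W_u}-\frac{\mu^2\,Gv}{W_v},\qquad e=\Prod{X,\nabla w}.
\]
By \eqref{eq:H}, the condition $H_u\geq H_v$ means that $\Div X\geq0$.

\begin{lemma}\label{lem:pointwise}
We have $e\geq0$, with $e>0$ wherever $\nabla w\neq0$, and
\[
\Norm{X}^2\leq\frac{2\mu^2}{W_u+W_v}\,e.
\]
\end{lemma}

\begin{proof}
Consider the unit vectors $N_u=(\mu\,Gu,-1)/W_u$ and $N_v=(\mu\,Gv,-1)/W_v$ of $T_xM\oplus\R$. The first component of $N_u-N_v$ is $X/\mu$, and $W_uN_u-W_vN_v=(\mu\nabla w,0)$. Hence
\[
e=\Prod{N_u-N_v,\,W_uN_u-W_vN_v}=\frac{W_u+W_v}{2}\Norm{N_u-N_v}^2\geq\frac{W_u+W_v}{2\mu^2}\Norm{X}^2.
\]
If $e=0$, then $N_u=N_v$, so $W_u=W_v$ and $\nabla w=0$.
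\end{proof}

From now on $\Omega$ is an unbounded domain, $p\in M$ is any point, $\rho=\dist(p,\cdot)$, and
\[
\Omega(r)=\Omega\cap\{\rho<r\},\qquad\Lambda(r)=\Omega\cap\{\rho=r\}.
\]
We assume that $\partial\Omega\neq\emptyset$ and that each $\Omega(r)$ is relatively compact in $M$, which is automatic if $M$ is complete. Both conventions are tacit in \cite{DP}, and neither can be dropped (Remark~\ref{rem:conv}).

Integrals over $\Lambda(r)$ are taken with respect to the $(n-1)$-dimensional Hausdorff measure. Since $\rho$ is Lipschitz and $\Norm{\nabla\rho}=1$ almost everywhere, the co-area formula gives $\int_{\Omega(R)}h=\int_0^R\big(\int_{\Lambda(s)}h\big)ds$ for every Borel function $h\geq0$, whether or not $\Omega$ meets the cut locus of $p$.

\section{General Collin--Krust estimates}\label{sec:CK}

To obtain all the estimates at once, we fix a continuous weight $\sigma$ on $\Omega$ such that
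\begin{equation}\label{eq:sigma}
\frac{2\mu^2}{W_u+W_v}\leq\sigma\leq2\mu^2,
\end{equation}
and we define
\[
M(r)=\sup_{\Lambda(r)}\,(u-v),\qquad L(r)=\int_{\Lambda(r)}\sigma,\qquad g(r)=\int_{r_0}^r\frac{ds}{L(s)}.
\]
Here $r_0>0$ is any radius for which $g$ is finite, as it must be for $M(r)/g(r)$ to make sense; inequality \eqref{eq:main} below shows that all large radii have this property. The co-area formula gives $L<\infty$ almost everywhere, so $g$ is strictly increasing. We also write $T(t)=t/(1+t)$.

\begin{theorem}\label{thm:main}
Assume that $u,v\in\mathcal C^2(\Omega)$ satisfy $H_u\geq H_v$ and $u>v$ in $\Omega$, and that $u-v$ extends continuously by zero to $\partial\Omega$. Let $r_1$ be so large that $\nabla w\not\equiv0$ in $\Omega(r_1)$. Then, for every $R>r_1$,
\begin{equation}\label{eq:main}
M(R)\geq c\int_{r_1}^R\frac{ds}{L(s)},\qquad\text{where}\quad c=\int_{\Omega(r_1)}T'(w)\,e>0.
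\end{equation}
In particular,
\[
\liminf_{r\to\infty}\frac{M(r)}{g(r)}>0.
\]
\end{theorem}

\begin{proof}
The radius $r_1$ exists because $w$ is positive in $\Omega$ and vanishes on $\partial\Omega$, and $c>0$ by Lemma~\ref{lem:pointwise}. Fix $R>r_1$ and put $m=M(R)$. As $\Omega$ is connected and unbounded, $\Lambda(R)\neq\emptyset$, so $0<m<\infty$. For $\varepsilon>0$, define
\[
\gamma=\int_{r_1}^R\frac{ds}{L(s)+\varepsilon},\qquad
\psi=\frac1\gamma\int_{r_1}^{\max\{\rho,r_1\}}\frac{ds}{L(s)+\varepsilon}.
\]
The function $\psi\geq0$ is Lipschitz, vanishes on $\Omega(r_1)$ and equals $1$ on $\Lambda(R)$. By the co-area formula,
\[
\int_{\Omega(R)}\sigma\Norm{\nabla\psi}^2=\frac1{\gamma^2}\int_{r_1}^R\frac{L(s)\,ds}{(L(s)+\varepsilon)^2}\leq\frac1\gamma.
\]

On the closure of $\Omega(R)$, consider
\[
f=T(w)+\frac wm-2\psi-\varepsilon.
\]
We have $f\leq-\varepsilon$ on $\partial\Omega$, where $w=0$, and on $\Lambda(R)$, where $T(w)\leq1$, $w\leq m$ and $\psi=1$. So $f_+=\max\{f,0\}$ is Lipschitz with compact support in $\Omega(R)$. By Lemma~\ref{lem:pointwise} and \eqref{eq:sigma}, $2\Prod{X,\nabla\psi}\leq2\sqrt{\sigma e}\,\Norm{\nabla\psi}\leq e/m+m\sigma\Norm{\nabla\psi}^2$. Thus, almost everywhere,
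\begin{equation}\label{eq:pt}
\Prod{X,\nabla f}=T'(w)\,e+\frac em-2\Prod{X,\nabla\psi}\geq T'(w)\,e-m\sigma\Norm{\nabla\psi}^2.
\end{equation}
Since $\Div X\geq0$, an integration by parts gives
\begin{equation}\label{eq:int}
0\geq-\int_{\Omega(R)}f_+\Div X=\int_{\{f>0\}}\Prod{X,\nabla f}\geq\int_{\{f>0\}}T'(w)\,e-\frac m\gamma.
\end{equation}
The set $\{f>0\}$ contains $\Omega(r_1)\cap\{w>\varepsilon m\}$, and therefore
\[
m\geq\int_{r_1}^R\frac{ds}{L(s)+\varepsilon}\cdot\int_{\Omega(r_1)\cap\{w>\varepsilon m\}}T'(w)\,e.
\]
Letting $\varepsilon\to0$, we obtain \eqref{eq:main} by monotone convergence.

Finally, take $r_1>r_0$. For $R\geq r_1+1$, inequality \eqref{eq:main} gives
\[
\frac{M(R)}{g(R)}\geq c\left(1-\frac{g(r_1)}{g(R)}\right)\geq c\left(1-\frac{g(r_1)}{g(r_1+1)}\right)>0.\qedhere
\]
\end{proof}

Since $W_u,W_v\geq1$, both $\sigma=\mu^2$ and $\sigma=2\mu^2/W_v$ satisfy \eqref{eq:sigma}. This gives the estimates of \cite{DP}, without the hypothesis that $\Omega$ avoids the cut locus of $p$.

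\begin{corollary}\label{cor:DP}
Let $H_u=H_v$ and $u>v$ in $\Omega$, and $u=v$ on $\partial\Omega$. Then $\liminf_{r\to\infty}M(r)/g(r)>0$, where $g(r)=\int_{r_0}^rds/L(s)$, in each of the following cases:
\begin{enumerate}
\item $L(r)=\int_{\Lambda(r)}\mu^2$ \textup{(\cite[Theorem 4.1]{DP} for $n=2$, and \cite[Theorem 7.3]{DP} for any $n$)};
\item $v=0$ and $L(r)=\int_{\Lambda(r)}2\mu^2/W_0$ \textup{(\cite[Theorem 4.6]{DP})}.
\end{enumerate}
\end{corollary}

In the coordinates of \cite{DP}, the area element in (2) is $W_0=\sqrt{1+\mu^2(a^2+b^2)}$. If $\mu\leq C$, then $\int_{\Lambda(r)}\mu^2\leq C^2\Vol(\Lambda(r))$, so (1) also gives the estimate with $L(r)=\Vol(\Lambda(r))$, which is the last assertion of \cite[Theorem 7.3]{DP}.

\begin{example}
The proof of Theorem~\ref{thm:main} uses only that $T\in\mathcal C^1([0,\infty))$, $T(0)=0$, $T\leq1$ and $T'>0$. For this class of functions, \eqref{eq:main} is sharp. Indeed, in $\R^3$ let $\Omega=\{\rho>1\}$, $v=0$ and $\sigma=1$, and let $u=\operatorname{arccosh}\rho$ be the half-catenoid. Then $X=\nabla\rho/\rho$ and $L(r)=2\pi r$, so
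\[
c=2\pi\,T(\operatorname{arccosh}r_1),\qquad\lim_{r\to\infty}\frac{M(r)}{g(r)}=2\pi.
\]
For $T(t)=t/(\delta+t)$ we have $c\to2\pi$ as $\delta\to0$. Hence $c$ cannot be replaced in \eqref{eq:main} by $\lambda c$ for any fixed $\lambda>1$.
\end{example}

\begin{remark}\label{rem:conv}
If $\partial\Omega=\emptyset$ were allowed, $u=1$ and $v=0$ over $\R^2$ would contradict \eqref{eq:DP}. To see that $\Omega(r)$ must be relatively compact, take the incomplete base $M=\{x>1\}\subset\R^2$ and $\Omega=M\cap\{0<y<\pi\}$. The piece $u=\operatorname{arcsinh}(\sin y/\sinh x)$ of Scherk's singly periodic minimal surface is positive in $\Omega$, vanishes on the boundary of $\Omega$ in $M$, and tends to zero at infinity.
\end{remark}

\section{Generalizations to other boundary conditions}\label{sec:gen}

We close with two variants of Theorem~\ref{thm:main}. The first allows the graphs to cross. Applied to $(u,v)$ or to $(v,u)$ with $\sigma=1$, it gives Theorem~\ref{thm:CK}.

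\begin{corollary}
Assume that $H_u\geq H_v$ in $\Omega$, that $u-v$ is continuous on $\overline\Omega$ and non-positive on $\partial\Omega$, and that $u>v$ at some point. Then $\liminf_{r\to\infty}M(r)/g(r)>0$.
\end{corollary}

\begin{proof}
Let $D$ be a component of $\{w>0\}$, so that $w=0$ on $\partial D\neq\emptyset$. If $D$ were bounded, testing $\Div X\geq0$ in $D$ with $(w-\varepsilon)_+$ and letting $\varepsilon\to0$ would give $e\equiv0$. Then $w$ would be constant in $D$, which is impossible. So \eqref{eq:main} holds for $D$. Passing from $D$ to $\Omega$ can only increase $M(R)$ and $L(s)$, so the same inequality holds for $\Omega$, and we conclude as before.
\end{proof}

The second variant covers piecewise continuous boundary values.

\begin{corollary}
Let $U\subsetneq\partial\Omega$ be closed and discrete. Theorem~\ref{thm:main} remains true if $u-v$ is only assumed to tend to zero at the points of $\partial\Omega\setminus U$.
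\end{corollary}

\begin{proof}
We may assume that $m=M(R)$ is finite. For $j,k\geq1$, let $\chi_j=\min\{1,(j\dist(\cdot,U)-1)_+\}$ and replace $f_+$ by $\chi_j\min\{f_+,k\}$, which is Lipschitz with compact support in $\Omega(R)$. Since $\Norm X\leq2\mu$ and $\int_{\Omega(R)}\Norm{\nabla\chi_j}=O(j^{1-n})$, integration by parts and \eqref{eq:pt} give, for fixed $k$,
\[
\int_{\{0<f<k\}}\chi_j\,T'(w)\,e\leq\frac m\gamma+O(j^{1-n}).
\]
Letting $j\to\infty$ and then $k\to\infty$, we recover the conclusion of \eqref{eq:int}. The rest of the proof is unchanged.
\end{proof}

\end{document}
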